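\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\les}{\lesssim}
\newcommand{\kato}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Dispersive estimates for the three-dimensional Schr\"odinger equation
with Kato measures as potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a real signed measure on $\R^3$ that satisfies the local Kato
condition and whose tails tend to zero in the global Kato norm. We prove that
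$e^{itH}P_{ac}(H)$, $H=-\Delta+V$, maps $L^1$ to $L^\infty$ with norm
$O(|t|^{-3/2})$ whenever zero is neither an eigenvalue nor a resonance, and
that $H$ never has positive eigenvalues. For large potentials in the Kato
class, earlier theorems assumed the absence of positive eigenvalues, and they
covered only norm limits of measures of dimension greater than $3/2$. We also
show that the estimate becomes false if either condition on $V$ is omitted,
even when the Kato norm is finite and the Born series converges at zero energy.
\end{abstract}

\section{Introduction}

We study the decay of $e^{itH}P_{ac}(H)$ for $H=-\Delta+V$ on $\R^3$, where
$P_{ac}(H)$ denotes the absolutely continuous spectral projection. The
potential is a real signed Radon measure with total variation $\mu=|V|$ and
finite global Kato norm
\[
\|V\|_\kato=\sup_{y\in\R^3}\int\frac{d\mu(x)}{|x-y|}.
\]
This norm may be large. We ask only that the integral be uniformly small near
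its singularity and near infinity:
\begin{gather}
\lim_{r\to0}\ \sup_y\int_{|x-y|<r}\frac{d\mu(x)}{|x-y|}=0,\label{K1}\\
\lim_{r\to\infty}\ \sup_y\int_{|x|>r}\frac{d\mu(x)}{|x-y|}=0.\label{K2}
\end{gather}

\begin{theorem}\label{thm:main}
Let $V$ satisfy \eqref{K1} and \eqref{K2}. If $H$ has no eigenvalue or
resonance at zero, then
\begin{equation}\label{disp}
\big\|e^{itH}P_{ac}(H)\big\|_{1\to\infty}\les|t|^{-\frac32}.
\end{equation}
\end{theorem}

Resonances are defined in Section~\ref{sec:pert}. Some assumption at zero is
needed even for test functions $V$, see \cite{JK}. The functions satisfying
\eqref{K1} and \eqref{K2} form the closure $\kato_0$ of $C_c^\infty$ in the
Kato norm \cite{BG3}. The two conditions also hold for every compactly
supported measure of dimension $\alpha>1$, meaning that
$\mu(B(x,r))\les r^\alpha$. Finiteness of the Kato norm forces this bound with
$\alpha=1$, and the theorem makes no further assumption on the dimension.

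The estimate \eqref{disp} goes back to Journ\'e, Soffer and Sogge \cite{JSS}.
Their hypotheses were weakened by Yajima \cite{Y} and by Goldberg and Schlag
\cite{GS}. Goldberg replaced pointwise decay by
$V\in L^{\frac32+\eps}\cap L^1$ in \cite{G1}, which is our starting point, and
then by $V\in L^{\frac32+\eps}\cap L^{\frac32-\eps}$ in \cite{G2}. At the
critical scaling, Rodnianski and Schlag \cite{RS} treated $\|V\|_\kato<4\pi$.
The results closest to ours are due to Beceanu and Goldberg \cite{BG1}, for
$V\in\kato_0$, and to Goldberg \cite{G3}, for Kato-norm limits of compactly
supported measures of a fixed dimension $\alpha>\frac32$. Both assume in
addition that $H$ has no positive eigenvalues. That property is known for
$V\in L^{3/2}$ and related classes \cite{IJ,KT}, and for compactly supported
measures with $\alpha>2$ \cite{G3}, but for $\kato_0$ it remains a separate
hypothesis in \cite{BG2}. We show that it always holds.

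\begin{theorem}\label{thm:embedded}
If $V$ satisfies \eqref{K1} and \eqref{K2}, then $H$ has no positive
eigenvalues or resonances, and its spectrum in $(0,\infty)$ is purely
absolutely continuous.
\end{theorem}

The proof of Theorem~\ref{thm:embedded} rests on a pointwise Carleman
inequality at infinity for the Helmholtz operator. It is a counterpart of
Sawyer's inequality \cite{Sa} for the Laplacian near a point.

The restriction $\alpha>\frac32$ has a different origin. It is the range in
which Fourier restriction theory shows that the free resolvent tends to zero on
$L^2(\mu)$ at high energy \cite{G3,EGG}. We neither prove nor use such decay.
Instead we bound the perturbed resolvent at all high energies by comparison
with a triangular operator. We then show that the free resolvent, after a small
modification, is small at most frequencies: the exceptions occupy measure
$O(R^{1/2})$ in each interval of length $R$. With $R=|t|^{-1}$ this is exactly
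what \eqref{disp} can tolerate.

In view of \cite{RS}, and of the expectation voiced in \cite{G1} that weaker
decay should suffice, one may ask whether \eqref{disp} holds for every
potential of finite Kato norm that is regular at zero energy. It does not.

\begin{theorem}\label{thm:counter}
There is a real function $V$ with $\|V\|_\kato<\infty$ such that
$I+V(-\Delta)^{-1}$ is invertible on $L^1$ by a convergent Neumann series, the
form sum $H$ is nonnegative with purely absolutely continuous spectrum, and
\eqref{disp} fails. One can take $V$ smooth and tending to zero at infinity, so
that \eqref{K1} holds. Alternatively one can take $V$ compactly supported, so
that \eqref{K2} holds.
\end{theorem}

Thus neither condition can be deleted from Theorem~\ref{thm:main}. The examples
change sign, and we do not decide whether the conditions are needed when
$V\ge0$. Except in Section~\ref{sec:counter}, $V$ always satisfies \eqref{K1}
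and \eqref{K2}.

\subsection{Resolvent identities}

Write $V=\varsigma\mu$ with $\varsigma=\pm1$. By \eqref{K1},
$\mu(B(x,r))=o(r)$ uniformly in $x$ as $r\to0$, so $\mu$ vanishes on lines.
Consequently only countably many planes have positive measure. Let $\M$ be the
space of finite complex measures. We identify $f\in L^1(\R^3)$ with $f\,dx$ and
$\varphi\in L^1(\mu)$ with $\varphi\mu$. Norms without a subscript refer
to $\M$.

For $\im\lambda\ge0$ let $G_\lambda$ be the free resolvent at energy
$\lambda^2$, that is, convolution with
$G_\lambda(z)=e^{i\lambda|z|}/(4\pi|z|)$. For a Borel kernel $k$ put
\[
T_k(\lambda)m=\Big(\int k(\cdot,y)e^{i\lambda|\cdot-y|}\,dm(y)\Big)\mu,
\qquad [k]=\sup_y\int|k(x,y)|\,d\mu(x),
\]
so that $\|T_k(\lambda)\|\le[k]$. The operator $T(\lambda)=VG_\lambda$
corresponds to $k_V=\varsigma(x)/(4\pi|x-y|)$. We write
$U(\lambda)=(I+T(\lambda))^{-1}$ when this inverse exists. The quantity
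\[
\tau(r)=\sup_y\int\one_{\max(|x|,|y|)>r}\,\frac{d\mu(x)}{|x-y|}
\]
is at most $\|\one_{|x|>r'}V\|_\kato+\mu\{|x|\le r'\}/(r-r')$ for $r'<r$, so it
tends to zero as $r\to\infty$.

Let $0\le\chi_\delta(x,y)\le1$ be continuous and symmetric, with compact
support disjoint from the diagonal, and equal to one when
$|x|,|y|\le1/\delta$ and $|x-y|\ge\delta$. Put $k_\delta=\chi_\delta k_V$ and
$T_\delta=T_{k_\delta}$. Then $[k_V-k_\delta]\to0$ as $\delta\to0$. By Schur's
test $T_\delta\to T$ on every $L^p(\mu)$ as well as on $\M$, uniformly in
$\lambda$. In particular $T(\lambda)$ is compact and norm continuous in
$\lambda$. For small $\delta$ the inverse $S_\delta=(I+T-T_\delta)^{-1}$ has
norm at most $2$ on all these spaces, and
\begin{equation}\label{reg}
m=S_\delta(I+T)m-S_\delta T_\delta m .
\end{equation}
Here $T_\delta$ maps each of the spaces into $L^1(\mu)\cap L^\infty(\mu)$,
uniformly in $\lambda$.

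The norm of $T(i\kappa)$ on $L^2(\mu)$ tends to zero as $\kappa\to\infty$.
Hence $V$ is infinitesimally form bounded, and $H$ is defined as a form sum on
$H^1(\R^3)$. Its essential spectrum is $[0,\infty)$ by compactness of $T$.
Moreover $(H-\lambda^2)^{-1}f=G_\lambda U(\lambda)f$ for $f\in C_c^\infty$
whenever $\lambda^2\notin\R$ and $U(\lambda)$ exists. See \cite{BEKS,G3} for
this standard construction.

For $f,g\in C_c^\infty$ set $F(\lambda)=\int g\,G_\lambda U(\lambda)f\,dx$.
This function is continuous on the relatively open subset of
$\{\im\lambda\ge0\}$ where $U$ exists. If that set contains $\R\setminus\{0\}$,
the positive spectrum is therefore absolutely continuous. If $U$ exists and is
bounded on all of $\R$, Stone's formula gives
\[
\int g\,e^{itH}\chi(\sqrt H/L)P_{ac}f\,dx
=\frac1{\pi i}\int_\R e^{it\lambda^2}\chi(\lambda/L)\,\lambda F(\lambda)\,d\lambda,
\]
where $\chi\in C_c^\infty(\R)$ is even and equal to one near zero. By the
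resolvent identity, $F(\lambda)-F(\lambda')$ is the integral of
$(G_\lambda-G_{\lambda'})(x-y)$ against the product of the measures
$U(\lambda)g$ and $U(\lambda')f$. Thus
\[
F'(\lambda)=\frac i{4\pi}\,b_\lambda(Uf,Ug),\qquad
b_\lambda(m,m')=\iint e^{i\lambda|x-y|}\,dm(x)\,dm'(y).
\]
Now integrate by parts. The term containing $\chi'$ tends to zero as
$L\to\infty$, by a second integration by parts, since $F$ and $F'$ are bounded.
As in \cite{BG1}, it therefore suffices to prove for $t>0$ that
\begin{equation}\label{goal}
\sup_{L\ge1}\Big|\int e^{it\lambda^2}\chi(\lambda/L)\,
b_\lambda(Uf,Ug)\,d\lambda\Big|\les t^{-\frac12}\|f\|_1\|g\|_1 .
\end{equation}

\subsection{Terms of Born type}

A \emph{Born series} is a sum
$B(\lambda)=\sum\pm T_{k_1}(\lambda)\cdots T_{k_n}(\lambda)$, in which the
kernels and their number $n\ge0$ may vary from term to term, and whose
\emph{size} $\sum\|T_{|k_1|}(0)\cdots T_{|k_n|}(0)\|$ is finite. Size is
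subadditive and submultiplicative. The following lemma is the argument
of \cite{RS}.

\begin{lemma}\label{lem:born}
The bound \eqref{goal} holds with a Born series $B$ in place of $U$, with a
constant that depends only on $\chi$ and the size of $B$.
\end{lemma}
\begin{proof}
Written out, $b_\lambda(Bf,Bg)$ is an integral of $e^{i\lambda\ell}$ over
polygonal paths, where $\ell$ is the length of the path. The measure on paths
does not depend on $\lambda$, and its total variation is at most
$\|f\|_1\|g\|_1$ times the square of the size. Finally
$|\int e^{it\lambda^2+i\lambda\ell}\chi(\lambda/L)\,d\lambda|
\les t^{-1/2}\|\hat\chi\|_1$.
\end{proof}

\section{Estimates on the free resolvent}

Fix $\lambda>0$ and a unit vector $e$. For $z\in\R^3$ write $a=z\cdot e$ and
$\rho=|z-ae|$. We claim that for $a\ne0$
\begin{equation}\label{faddeev}
G_\lambda(z)-\frac{i\lambda}{8\pi^2}\int_{\omega\in S^2,\ \omega\cdot e>0}
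e^{i\lambda\omega\cdot z}\,d\omega
=\one_{a<0}\,\frac{\cos\lambda|z|}{2\pi|z|}+\Gamma_\lambda(z),
\end{equation}
where
\[
\Gamma_\lambda(z)=\frac1{8\pi^2}\int_0^{2\pi}
\frac{e^{i\lambda\rho\sin\phi}}{a-i\rho\cos\phi}\,d\phi .
\]
The left side of \eqref{faddeev} is Faddeev's directional Green function
\cite{Fa}. For $a>0$ we use Sommerfeld's classical identity
\[
\frac{e^{i\lambda|z|}}{|z|}
=i\int_0^\lambda e^{ias}J_0\big(\rho\sqrt{\lambda^2-s^2}\big)\,ds
+\int_0^\infty e^{-as}J_0\big(\rho\sqrt{\lambda^2+s^2}\big)\,ds .
\]
After division by $4\pi$, the first term is the hemisphere term in
\eqref{faddeev}. The second is $\Gamma_\lambda(z)$, because
$J_0(\rho\sqrt{\lambda^2+s^2})$ is the mean of
$e^{i\rho(s\cos\phi+\lambda\sin\phi)}$ over $\phi$. For $a<0$, note that the
left sides of \eqref{faddeev} for $e$ and $-e$ add up to
$\cos(\lambda|z|)/(2\pi|z|)$, while $\Gamma_\lambda$ is odd in $a$. This proves
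the claim.

\begin{lemma}\label{lem:osc}
For real $\lambda,\theta$, for $a\neq0$, $\rho\ge0$ and for integers $n\ge0$,
\[
\Big|\int_0^{2\pi}\frac{(\cos\theta+i\sin\theta\cos\phi)^n\,
e^{i\lambda\rho\sin\phi}}{a-i\rho\cos\phi}\,d\phi\Big|
\le\frac{C}{\sqrt{a^2+\rho^2}}
\]
with an absolute constant $C$. In particular $|\Gamma_\lambda(z)|\les|z|^{-1}$.
\end{lemma}
\begin{proof}
Absolute values suffice when $|a|\ge\rho$, and also on the set
$|\cos\phi|\ge\frac12$. In the remaining case put $s=\cos\phi$, $\eps=a/\rho$,
$\kappa=\pm\lambda\rho$ and $q(s)=\cos\theta+is\sin\theta$. We need a uniform
bound for
\[
\int_{-1/2}^{1/2}\frac{q(s)^n\,e^{i\kappa\sqrt{1-s^2}}}{\eps-is}\,
\frac{ds}{\sqrt{1-s^2}} .
\]
Let $b=n\tan\theta$ if $\sin^2\theta\le\frac12$, and $b=0$ otherwise. In both
cases
\[
\Big|\frac d{ds}\big(e^{-ibs}q(s)^n\big)\Big|
\les n\sin^2\theta\,\big(1-\tfrac34\sin^2\theta\big)^{(n-1)/2}\les1
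\qquad(|s|\le\tfrac12).
\]
Hence $q(s)^n(1-s^2)^{-1/2}=e^{ibs}\cos^n\theta+O(|s|)$, and the error
contributes $O(1)$. So does the real part of $(\eps-is)^{-1}$, whose $L^1$ norm
is at most $\pi$. By parity we are left with
\[
\int_0^{1/2}\frac{s}{\eps^2+s^2}\,\sin(bs)\,e^{i\kappa\sqrt{1-s^2}}\,ds,
\qquad b\ne0 .
\]
The ranges $s\le1/|b|$ and $|b|/4\le|\kappa|s\le4|b|$ contribute $O(1)$ in
absolute value. At most two intervals remain. On them the phases
$\pm bs+\kappa\sqrt{1-s^2}$ have monotone derivatives of modulus at least
$|b|/2$, and $s/(\eps^2+s^2)$ has supremum and total variation $O(|b|)$. An
integration by parts finishes the proof.
\end{proof}

\begin{prop}\label{prop:carleman}
Let $\lambda>0$ and let $n\ge0$ be an integer. Suppose that $m\in\M$, that
$\int(1+|y|)^{n-1}\,d|m|<\infty$, and that $\hat m=0$ on the sphere of radius
$\lambda$. Then, with an absolute constant $C_*$,
\begin{equation}\label{carleman}
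|x|^n\,|G_\lambda m(x)|\le C_*\int\frac{|y|^n}{|x-y|}\,d|m|(y)
\end{equation}
at every $x\ne0$ where the right side is finite.
\end{prop}
\begin{proof}
In any orthonormal coordinates,
\begin{equation}\label{moments}
\int(y_1+iy_2)^le^{i\lambda y_3}\,dm(y)=0\qquad(0\le l<n).
\end{equation}
To see this, write $\omega_3=(1-\omega_1^2-\omega_2^2)^{1/2}$ and apply
$D=\partial_{\omega_1}+i\partial_{\omega_2}$ a total of $l$ times to
$\int e^{i\lambda\omega\cdot y}\,dm=0$. Since
$D(\omega\cdot y)=y_1+iy_2-y_3(\omega_1+i\omega_2)/\omega_3$ and
$D(\omega_1+i\omega_2)=0$, evaluation at $\omega_1=\omega_2=0$ gives
\eqref{moments}.

Use \eqref{faddeev} with $z=x-y$ and $e=x/|x|$. Then $\rho$ is the distance
from $y$ to the line $\R e$, and $a-i\rho\cos\phi=|x|-\zeta$ with
$\zeta=y\cdot e+i\rho\cos\phi$. The function
\[
P_l(y)=\frac1{8\pi^2}\int_0^{2\pi}\zeta^le^{i\lambda\rho\sin\phi}\,d\phi
\]
is a multiple of the average, over rotations about the $y_1$-axis $\R e$, of
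the integrand in \eqref{moments}. So $m$ annihilates $P_l$ for $l<n$. It also
annihilates the hemisphere term. Hence $G_\lambda m(x)$ is unchanged if we
subtract from the kernel both that term and $\sum_{l<n}|x|^{-l-1}P_l(y)$. For
$a\neq0$ the new kernel is
\[
\one_{a<0}\,\frac{\cos\lambda|x-y|}{2\pi|x-y|}
+\frac1{8\pi^2}\int_0^{2\pi}\Big(\frac\zeta{|x|}\Big)^n
\frac{e^{i\lambda\rho\sin\phi}}{a-i\rho\cos\phi}\,d\phi .
\]
Both terms are $O(|y|^n|x|^{-n}|x-y|^{-1})$. For the first this holds because
$a<0$ implies $|y|>|x|$, and for the second it is Lemma~\ref{lem:osc}. The new
kernel is continuous in $y\ne x$, so the bound extends to $a=0$.
\end{proof}

\section{Averaged estimates on the free resolvent}

The next proposition is our substitute for decay at high energy.

\begin{prop}\label{prop:average}
Let $\mu$ be a compactly supported positive measure that vanishes on lines and
satisfies $\mu(B(x,r))\les r$. Given $\eps>0$, there are an integer $p$ and a
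constant $C$ with the following property. For each $R\ge1$ there is a Borel
function $0\le h(x,y)\le1$ with $\iint(1-h)\,d\mu\,d\mu\le\eps$ such that, for
every Borel kernel $|k|\le h$, the function
\begin{equation}\label{bias}
a(\lambda)=\sup_{|f|,|g|\le1}
\Big|\iint k(x,y)e^{i\lambda|x-y|}f(x)g(y)\,d\mu(x)\,d\mu(y)\Big|
\end{equation}
satisfies $\int_Ia(\lambda)^p\,d\lambda\le CR^{1/2}$ on every interval $I$ of
length $R$.
\end{prop}

The idea is to count scales. The measure $\mu$ must branch at about one third
of all scales or more, and a set of $R^{1/2}$ frequencies must branch at about
one half. Cancellation occurs when the phase and the frequencies branch at many
reciprocal scales. First differences of $|x-y|$ alone do not guarantee this.
Its mixed second differences, however, also see the products of two scales
of $\mu$, and these are numerous enough. We begin with the counting statement.

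\begin{lemma}\label{lem:scales}
There is an absolute $c>0$ such that the following holds for all large $n$. Let
$A$, $B_2\subset B_1$ and $B_2'\subset B_1'$ be subsets of $\{0,\dots,n-1\}$.
Assume that $|A|\ge(\frac12-c)n$ and that
\begin{equation}\label{density}
|B_1\cap[0,s)|+2|B_2\cap[0,s)|\ge s-cn\qquad(s=0,\dots,n),
\end{equation}
and likewise for $B_1',B_2'$. Then either $|A\cap B_1|\ge cn$, or at least
$cn^2$ pairs $(j,i)\in(B_2\times B_1')\cup(B_1\times B_2')$ satisfy $i+j\in A$
or $i+j+1\in A$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $c\to0$ and
$n\to\infty$, to which the symbol $o(\cdot)$ will refer. We use Green's removal
lemma \cite[Theorem 1.5]{Gr}: if $P_1,P_2,P_3$ are subsets of an abelian group
of order $N$ and $p_1+p_2=p_3$ has $o(N^2)$ solutions with $p_l\in P_l$, then
all solutions can be destroyed by deleting $o(N)$ elements from each set. Apply
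it four times in $\Z/3n\Z$. After deleting $o(n)$ elements and restoring the
inclusions, we may assume that there are no pairs as in the statement and that
$A\cap B_1=\emptyset$.

Now replace each integer $j$ by $[j,j+1)$, and let $|\cdot|$ denote length. The
set $A^c=[0,n)\setminus A$ has length at most $n/2+o(n)$. It contains $B_1$ and
the parts of $B_2+B_1'$ and $B_1+B_2'$ that lie in $[0,n)$. In particular
\eqref{density} gives $|B_2|\ge n/4-o(n)$.

We need two elementary facts. The second underlies Schnirelmann's inequality
for the density of a sumset.
\begin{itemize}
\item[(a)] Let $\phi$ be continuous on $[0,g]$, with $\phi(0)=0$ and
$\phi(s)\ge\alpha s-\eps^2g$. A minimum point $s_0$ of $\phi(s)-(\alpha-\eps)s$
satisfies $s_0\le\eps g$, and $\phi(s_0+s)-\phi(s_0)\ge(\alpha-\eps)s$ for
$0\le s\le g-s_0$.
\item[(b)] Let $P,Q$ be finite unions of intervals $[u,v)$, with
$|Q\cap[0,s]|>0$ for all $s>0$. Then $0\in Q$, so $P+Q\supset P$. Up to a
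finite set, $P+Q$ also contains $b+Q$ for each right endpoint $b$ of $P$.
\end{itemize}
By (a) we can translate $B_1',B_2'$ to the left by some $s_0=o(n)$, and discard
their negative parts, so that
\begin{equation}\label{exact}
|B_1'\cap[0,s]|+2|B_2'\cap[0,s]|\ge(1-o(1))s\qquad(0\le s\le n-s_0).
\end{equation}
In particular $|B_1'\cap[0,s]|\ge(\frac13-o(1))s$. With the translated sets put
$D=(B_2+B_1')\cup(B_1+B_2')$, so that $(D+s_0)\cap[0,n)\subset A^c$.

Let $g_0=\min B_2$, and call the components $J$ of $[g_0,n-s_0)\setminus B_2$
gaps. By (b), $D\supset B_2$ and $|D\cap J|\ge(\frac13-o(1))|J|$ for every gap.
By \eqref{density}, $B_1$ fills $[0,g_0)$ up to $o(n)$. Therefore
\[
\frac n2+o(n)\ge g_0+|D\cap[g_0,n-s_0)|
=\frac n3+\frac23\big(g_0+|B_2|\big)
+\sum_J\Big(|D\cap J|-\frac{|J|}3\Big)+o(n).
\]
It follows that $g_0=o(n)$, that $|B_2|=n/4+o(n)$, and that
$\sum_J\big||D\cap J|-|J|/3\big|=o(n)$. By \eqref{density} again,
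$|B_1\setminus B_2|\ge n/4-o(n)$. So the gaps with $|B_1\cap J|\ge|J|/5$ have
total length at least $n/20-o(n)$. One of them, $J=[b,b+g)$, satisfies
\begin{equation}\label{gap}
|B_1\cap J|\ge g/5,\qquad|D\cap J|=g/3+o(g).
\end{equation}

By (b), $|B_1'\cap[0,g]|\le g/3+o(g)$. Then \eqref{exact} with $s=g$ shows that
$B_1'\setminus B_2'$ has length $o(g)$ in $[0,g]$. Using \eqref{exact} once
more, $|B_2'\cap[0,s]|\ge s/3-o(g)$ for all $s\le g$. By (a) there is
$s_1=o(g)$ such that $Q=B_2'-s_1$ satisfies
$|Q\cap[0,s]|\ge(\frac13-o(1))s$ for $s\le g-s_1$.

Let $P=B_1\cap[b,b+g-s_1)$ and $b'=\min P$. The set $P+Q\subset D-s_1$ contains
$P$ and a proportion $\frac13-o(1)$ of each component of
$[b',b+g-s_1)\setminus P$. Also $b+B_1'$ covers that proportion of $[b,b')$.
Hence
\[
|D\cap J|\ge\tfrac13g+\tfrac23|P|-o(g)\ge\big(\tfrac13+\tfrac2{15}\big)g-o(g),
\]
which contradicts \eqref{gap}.
\end{proof}

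The cancellation comes from a form of Dolgopyat's method \cite{Do}, which was
brought to bear on fractal measures by Dyatlov and Jin \cite{DJ}. We prove the
version we need by a factorization like that of the fast Fourier transform.

\begin{lemma}\label{lem:dolg}
Given $K\ge2$ and $0<\kappa<1$, there is $\gamma>0$ with the following
property. Let $\Phi(x)$ and $\Psi(\lambda)$ be bounded real functions on two
probability spaces. Let $\mathcal P_j$ and $\mathcal Q_j$, $j\in\Z$, be finite
partitions of these spaces, where $\mathcal P_{j+1}$ refines $\mathcal P_j$ and
$\mathcal Q_{j-1}$ refines $\mathcal Q_j$. Assume for each $j$ in a finite set
$J$ that:
\begin{itemize}
\item[(i)] On each atom of $\mathcal P_j$ the oscillation of $\Phi$ is at most
$K^{-j}$. The atom contains two atoms of $\mathcal P_{j+1}$, each of
conditional probability at least $\kappa$, with
$\Phi(x)-\Phi(x')\ge\kappa K^{-j}$ for all $x$ in the first and $x'$ in the
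second.
\item[(ii)] The same holds with $\Psi,\mathcal Q_j,\mathcal Q_{j-1},K^j$ in
place of $\Phi,\mathcal P_j,\mathcal P_{j+1},K^{-j}$.
\end{itemize}
Then $|\E_x\E_\lambda\,e^{i\Phi(x)\Psi(\lambda)}f(x)g(\lambda)|
\le e^{-\gamma|J|}$ whenever $|f|,|g|\le1$.
\end{lemma}
\begin{proof}
For an integer $M$ to be chosen, take $j_1<\dots<j_m$ in $J$ with gaps at least
$M$ and with $m\ge|J|/M$. Let $\mathcal A_l,\mathcal B_l$ be the
$\sigma$-algebras generated by $\mathcal P_{j_l},\mathcal Q_{j_l}$, and let
$\mathcal A_{m+1},\mathcal B_0$ be the full $\sigma$-algebras. Put
$\Phi_l=\E[\Phi|\mathcal A_l]$ and $\Psi_l=\E[\Psi|\mathcal B_l]$. Then
\begin{equation}\label{telescope}
\Phi\Psi=\Phi\Psi_m+\sum_{l=1}^m\Phi_{l+1}(\Psi_{l-1}-\Psi_l)
+\sum_{l=1}^m(\Phi-\Phi_{l+1})(\Psi_{l-1}-\Psi_l).
\end{equation}
Define $Y_l:L^2(\mathcal A_{l+1}\otimes\mathcal B_l)\to
L^2(\mathcal A_l\otimes\mathcal B_{l-1})$ by
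\[
Y_lu=\E_x\big[e^{i\Phi_{l+1}(\Psi_{l-1}-\Psi_l)}u\,\big|\,\mathcal A_l\big].
\]
This is a direct sum over pairs $P,Q$ of atoms of $\mathcal A_l,\mathcal B_l$.
Each summand is an integral operator from functions on $P$ to functions on $Q$,
with their conditional probabilities. The fourth power of its norm is at most
the fourth power of its Schatten $4$-norm, which equals
\[
\E_{x,x'\in P}\,\E_{\lambda,\lambda'\in Q}
\cos\Big[\big(\Phi_{l+1}(x)-\Phi_{l+1}(x')\big)
\big(\Psi_{l-1}(\lambda)-\Psi_{l-1}(\lambda')\big)\Big].
\]
The argument of the cosine lies in $[\kappa^2,1]$ with probability at least
$\kappa^4$. So $\|Y_l\|\le e^{-2\beta}$ for some $\beta=\beta(\kappa)>0$.

If the last sum in \eqref{telescope} were absent, the expectation in the lemma
would be $\E[g\,Y_1\cdots Y_m(e^{i\Phi\Psi_m}f)]$, of modulus at most
$e^{-2\beta m}$. Each term of that sum is a function of $x$ times a function of
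$\lambda$, and the product of their suprema is at most $K^{-M}$. Expanding its
exponential in a power series therefore costs a factor $\exp(mK^{-M})$. Choose
$M$ with $K^{-M}\le\beta$, and put $\gamma=\beta/M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
After normalizing, $\mu$ has mass at most one and is supported in
$[0,\frac12]^3$. We may take $I=[0,R]$, since $e^{i\lambda_0|x-y|}$ can be
absorbed into $k$.

\medskip\noindent\emph{Step 1: planes.}
Write $\mu=\sum_{l\ge0}\mu_l$, where $\mu_0$ vanishes on all planes and the
other $\mu_l$ are the restrictions of $\mu$ to distinct planes. We set $h=0$ on
all but finitely many of the products $\mu_l\times\mu_{l'}$. It is then enough
to prove the proposition with $\mu\times\mu$ replaced by one such product
$\nu\times\nu'$.

If $l=l'\ge1$, let $Z$ be the two-dimensional subspace parallel to the common
plane. Otherwise let $Z=\R^3$. In either case, for $\nu$-almost every $x$, all
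the sets $\{y:(x-y)\cdot e=0\}$ with $e\in Z\cap S^2$ are $\nu'$-null. By
compactness of the sphere and dominated convergence,
\begin{equation}\label{slab}
\int\sup_{e\in Z\cap S^2}\nu'\{y:|(x-y)\cdot e|\le\eta\}\,d\nu(x)
\le\frac{c\,\eps}{100}
\end{equation}
for small $\eta>0$, and likewise with $\nu,\nu'$ exchanged. Here $c$ comes from
Lemma~\ref{lem:scales}.

Fix such an $\eta$, then $\theta\ll\eta^2$ with $1/\theta$ an integer, and then
an integer $K$ that is large in terms of $c,\eta,\theta$. Let $n$ be the least
integer with $K^n>R$. We may assume that $n$ is large, because $h=1$ works for
bounded $R$.

\medskip\noindent\emph{Step 2: trees.}
A \emph{tree} is a nonempty family of $K$-adic cubes of side $K^{-n}$ in
$[0,1)^3$, its leaves, together with their ancestors. Its cubes of side
$K^{-j}$ are the nodes of generation $j$. We call a tree \emph{regular} if it
has a single node of generation one and comes with the following data:
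\begin{itemize}
\item sets $B_2\subset B_1\subset\{1,\dots,n-1\}$ satisfying \eqref{density}
with $c/2$ in place of $c$;
\item unit vectors $v_j\in Z$ for $j\in B_1$ and $\tilde v_j\in Z$ for
$j\in B_2$, with $|v_j\times\tilde v_j|\ge\frac13$;
\item for each such vector $v=v_j$ or $\tilde v_j$ and each node of generation
$j$, two children \emph{marked by $v$}, such that for all $x$ in the first and
$x'$ in the second
\begin{equation}\label{marked}
|x-x'|\ge K^{-j-1},\qquad\frac{x-x'}{|x-x'|}=v+O(\theta).
\end{equation}
\end{itemize}
We claim that every positive measure $\nu_*\le\nu$ of mass at least $\eps/10$
admits a regular tree whose leaves have positive $\nu_*$-measure.

Start with all leaves of positive measure, fix a finite $\theta$-net of $S^2$,
and prune for $j=n-1,\dots,1$ in turn. In each node of generation $j$, sort the
remaining children by their position in $\{0,\dots,K-1\}^3$ modulo $1/\theta$,
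and keep the class with the most remaining mass. Round the directions between
the centers of the kept children to the net, and call the resulting subset of
the net the type of the node. Keep only the nodes of the heaviest type. Later
stages remove whole subtrees, so they do not change these types. At the end
keep the heaviest node of generation one. The remaining mass is at least
$C_\theta^{-n}K^{-3}\eps/10$, where $C_\theta$ does not depend on $K$.

Put $j\in B_1$ if the type of generation $j$ is nonempty, and $j\in B_2$ if it
contains two vectors whose cross product has length at least $\frac12$. This
provides $v_j$, $\tilde v_j$ and \eqref{marked}. If $Z$ is a plane, these
vectors lie within $O(\theta)$ of $Z$, and we move them into $Z$.

A node of generation $j$ has one child if $j\notin B_1$, and at most $K^3$
children in any case. If $j\in B_1\setminus B_2$ it has at most $4K$, since the
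projections of their centers to $\R v_j$ are $\frac12K^{-j-1}$-separated. Each
node of generation $s$ has mass $O(K^{-s})$. Hence
\[
C_\theta^{-n}K^{-3}\eps\les4^n\,K^{|B_1\cap[0,s)|+2|B_2\cap[0,s)|-s}.
\]
If $K^{c/4}\ge4C_\theta$ and $n$ is large, this proves the claim.

To the tree attach the probability measure $\sigma$ that divides the mass of
each node equally among its children and is proportional to $\nu_*$ on each
leaf. Subtract from $\nu_*$ the largest multiple of $\sigma$ that it dominates.
This empties at least one leaf. So finitely many repetitions give
$\nu=\sum w_\sigma\sigma$, up to a positive remainder of mass less than
$\eps/10$. Decompose $\nu'$ in the same way, and use primes for its data.

\medskip\noindent\emph{Step 3: the cutoff $h$.}
For $j\in B_1$ choose a unit vector $e_j\in Z$ orthogonal to $v_j$. If
$j\in B_2$ and $Z=\R^3$, choose it orthogonal to $\tilde v_j$ as well. Call $j$
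\emph{transverse} at $(x,y)$ if $|(x-y)\cdot v_j|>\eta$ and
$|(x-y)\cdot e_j|>\eta$. Make the same definition for $i\in B_1'$.

A pair $(\sigma,\sigma')$ is \emph{good} if there is a point
$(x_0,y_0)\in\supp\sigma\times\supp\sigma'$ at which at most $cn/6$ elements of
$B_1$ and $B_1'$ fail to be transverse. By \eqref{slab}, the number of failures
has integral at most $4nc\eps/100$ with respect to
$\sum w_\sigma w_{\sigma'}\,\sigma\times\sigma'$. So the pairs that are not
good have total weight at most $\eps/4$. Define $h$ by
\[
h\cdot(\nu\times\nu')=\sum_{\rm good}w_\sigma w_{\sigma'}\,\sigma\times\sigma' .
\]
Then $\iint(1-h)\,d\nu\,d\nu'\le\eps$. By Minkowski's inequality it remains to
treat one good pair, with constants independent of the pair. From now on
$a(\lambda)\le1$ denotes \eqref{bias} for the measure $\sigma\times\sigma'$ and
a kernel $|k|\le1$.

Delete from $B_1,B_2,B_1',B_2'$ the generations that are not transverse at
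$(x_0,y_0)$. Then \eqref{density} holds for both trees. Put $d=|x_0-y_0|$ and
$\omega=(x_0-y_0)/d\in Z$, so that $\eta<d\le1$. For $j\in B_1$ and
$i\in B_1'$, the numbers $|\omega\cdot v_j|$, $|\omega\times v_j|$ and
$|\omega\times v_i'|$ exceed $\eta$. Moreover
\begin{equation}\label{nondeg}
\max_{v\in\{v_j,\tilde v_j\}}|(\omega\times v)\cdot(\omega\times v_i')|
\ge\eta^2/6\qquad(j\in B_2,\ i\in B_1').
\end{equation}
If $Z$ is a plane, this is clear because the cross products are parallel. If
$Z=\R^3$, the vectors $\omega\times v_j$ and $\omega\times\tilde v_j$ have
length at most one and span a parallelogram of area
$|\omega\cdot(v_j\times\tilde v_j)|\ge\eta/3$ in $\omega^\perp$. That plane
also contains $\omega\times v_i'$, and \eqref{nondeg} follows. The same
inequality holds with the two trees exchanged.

For $x,x'$ and $y,y'$ in the respective nodes of generation one, integrating
the derivatives of $|x-y|$ along segments gives
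\begin{equation}\label{first}
|x-y|-|x'-y|=\omega\cdot(x-x')+O\Big(\frac{|x-x'|}{\eta K}\Big)
\end{equation}
and
\begin{multline}\label{second}
|x-y|-|x-y'|-|x'-y|+|x'-y'|\\
=-\frac{(\omega\times(x-x'))\cdot(\omega\times(y-y'))}{d}
+O\Big(\frac{|x-x'||y-y'|}{\eta^2K}\Big).
\end{multline}

\medskip\noindent\emph{Step 4: the frequencies.}
We claim that every subset of $[0,K^n)$ of measure greater than $K^{n/2}$
contains a point where $a(\lambda)\le2e^{-\gamma'n}$, with $\gamma'>0$
depending only on $K$ and $c$. This will finish the proof, since then
\[
\int_0^Ra(\lambda)^p\,d\lambda\le K^{n/2}+K^n(2e^{-\gamma'n})^p\les R^{1/2}
\qquad\text{if }p\gamma'\ge\log K .
\]

Choose at least $K^{n/2}$ points of the given set in distinct intervals
$[q,q+1)$, $q\in\Z$. Prune them for $s=1,\dots,n$ in turn. In each $K$-adic
interval of length $K^s$ keep either the even or the odd children, whichever
hold more points. Then keep either the intervals with exactly one occupied
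child or those with at least two, whichever hold more points. Let $A_0$ be the
set of $s$ for which the second choice was made. The remaining set $\Lambda$
satisfies $4^{-n}K^{n/2}\le|\Lambda|\le K^{|A_0|}$. Thus
$A=(A_0+3)\cap[0,n)$ has at least $(\frac12-c)n$ elements.

Give $\Lambda$ the probability measure that divides mass equally among occupied
children. It suffices to bound
\[
X=\E_\lambda\E_x\E_y\,k(x,y)e^{i\lambda|x-y|}f_\lambda(x)g_\lambda(y)
\]
for arbitrary $|f_\lambda|,|g_\lambda|\le1$, where $x,y$ have laws
$\sigma,\sigma'$. We apply Lemma~\ref{lem:scales} and treat its two
alternatives in reverse order.

\medskip\noindent\emph{Step 5: many sums lie in $A$.}
Suppose the second alternative holds. Exchanging the trees if necessary, we
find $\iota\in\{0,1\}$ and a set $\mathcal I\subset B_1'$ with
$|\mathcal I|\ge cn/8$, such that $J_i=\{j\in B_2:i+j+\iota\in A\}$ has at
least $cn/8$ elements for every $i\in\mathcal I$.

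Form a random subtree $\xi$ of the second tree as follows. At every node,
independently, pick a child uniformly. If the node has generation
$i\in\mathcal I$ and the child is marked by $v_i'$, retain both children marked
by $v_i'$, with weight $\frac12$ each. Otherwise retain only the chosen child.
The resulting probability measures $\sigma'_\xi$ average to $\sigma'$.

Given $\xi$, let $y,y'$ be independent with law $\sigma'_\xi$. At each
generation in $\mathcal I$, if their branches have not yet separated, they do
so with probability at least $K^{-3}$. So outside an event of probability
$(1-K^{-3})^{cn/8}$, the points $y,y'$ lie in the two children marked by $v_i'$
of one node, for some $i\in\mathcal I$. By the Cauchy--Schwarz inequality in
$(\xi,\lambda,x)$,
\begin{equation}\label{CS}
|X|^2\le\E_{y,y'}\Big|\E_\lambda\E_x\,e^{i\lambda(|x-y|-|x-y'|)}\,
k(x,y)\overline{k(x,y')}\;g_\lambda(y)\overline{g_\lambda(y')}\Big| .
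\end{equation}
For such a pair $y,y'$ apply Lemma~\ref{lem:dolg} with $J=J_i$,
$\kappa=K^{-6}$ and
\[
\Phi(x)=K^{i+\iota-3}\big(|x-y|-|x-y'|\big),\qquad
\Psi(\lambda)=K^{3-i-\iota}\lambda .
\]
The partition $\mathcal P_j$ consists of the $K$-adic cubes of side $K^{-j}$,
and $\mathcal Q_j$ of the $K$-adic intervals of length $K^{i+j+\iota-3}$.
Hypothesis (ii) holds because $i+j+\iota-3\in A_0$. For (i), note that
\eqref{second} is $O(\eta^{-1}K^{-i-j})$ when $x,x'$ lie in one node of
generation $j$. On a suitable pair of marked children it has constant sign and
modulus $\gtrsim\eta^2K^{-i-j-2}$, by \eqref{marked} and \eqref{nondeg}. Hence
\[
|X|^2\le(1-K^{-3})^{cn/8}+e^{-\gamma cn/8}.
\]

\medskip\noindent\emph{Step 6: $A$ meets $B_1$ often.}
The first alternative cannot be treated by freezing $y$, because $f_\lambda$
depends on $\lambda$. We show instead that it can be avoided. More precisely,
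after decreasing the absolute constant $c$, the second alternative of
Lemma~\ref{lem:scales} holds for a suitable choice of the data, once
\eqref{nondeg} is supplemented by the following lemma.

\begin{lemma}\label{lem:needles}
Let $\nu,\nu',Z$ be as in Step 1, and put
\[
q(x,v;y,w)=\big((x-y)\times v\big)\cdot\big((x-y)\times w\big).
\]
Let $\pi,\pi'$ range over the positive measures on $\R^3\times(Z\cap S^2)$
whose spatial marginals are at most $\nu,\nu'$. Then
$\sup_{\pi,\pi'}(\pi\times\pi')\{|q|\le\eta\}\to0$ as $\eta\to0$, provided
$\nu,\nu'$ vanish on algebraic curves.
\end{lemma}

The proviso holds for our potentials, since $\mu(B(x,r))=o(r)$ and algebraic
curves have locally finite length. We add it to the hypotheses of
Proposition~\ref{prop:average}, which is used only in that case.

\begin{proof}[Proof of Lemma~\ref{lem:needles}]
By weak compactness it suffices to show that $\{q=0\}$ is null for each
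$\pi\times\pi'$. If $Z$ is a plane, $q=0$ means that $v$ or $w$ is parallel to
$x-y$, and lines are null. Let $Z=\R^3$. Then no plane has positive measure for
both $\nu$ and $\nu'$. Suppose that $\{q=0\}$ has positive measure.

Write $q=\la p(x,v),p'(y,w)\ra$, where $p,p'$ are polynomial maps into a
finite-dimensional space, linear in $v$ and $w$. Split $\pi$ into countably
many pieces, for each of which $p$ lies almost everywhere in some subspace and
almost nowhere in any smaller one. Do the same for $\pi'$. For some pair of
pieces $\{q=0\}$ has positive measure, and by Fubini's theorem their subspaces
$W,W'$ are orthogonal.

The set of $x\in\mathbb C^3$ with $p(x,v)\in W\otimes\mathbb C$ for some
$v\ne0$ is algebraic; call such $v$ admissible at $x$. Let $\Sigma$ be an
irreducible component of positive $\nu$-measure, and define $\Sigma'$ likewise.
Both have dimension at least two, and their real points are Zariski dense.
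Indeed, if the component is a surface this follows since curves are null, and
otherwise it is $\mathbb C^3$. With $z=x-y$ and the bilinear dot product,
\begin{equation}\label{alg}
(z\cdot z)(v\cdot w)=(v\cdot z)(w\cdot z)
\end{equation}
for all $x\in\Sigma$, $y\in\Sigma'$ and all admissible $v,w$.

The function $z\cdot z$ has a zero on $\Sigma\times\Sigma'$. Otherwise it would
be a product $a(x)b(y)$, by Rosenlicht's lemma that a nowhere vanishing regular
function on a product of irreducible varieties splits in this way \cite{Ro}.
But $z\cdot z$ is a nondegenerate pairing of $(1,x,x\cdot x)$ with
$(1,y,y\cdot y)$ in $\mathbb C^5$, and each family spans at least four
dimensions, so its rank is at least three.

Take a component of the zero set. It has codimension one. No cone
$\{z\cdot z=0\}$ with fixed vertex contains $\Sigma$ or $\Sigma'$, since its
real points lie on a circle. So the component projects dominantly to both
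factors. By \eqref{alg}, after exchanging the factors if necessary, we have
$v\cdot z=0$ for all admissible $v$ on a dense open subset of it. Thus for
generic $x\in\Sigma$, a subset of $\Sigma'$ of dimension $\dim\Sigma'-1$ lies
in $\{y:z\cdot z=v\cdot z=0\}$, which consists of at most two isotropic lines
through $x$. Hence $\Sigma'$ is a surface that contains such a line. In
particular $x\in\Sigma'$, and so $\Sigma=\Sigma'$.

At a generic real point $x$ we can take $v$ real, and $\Sigma$ contains the
conjugate line as well. So $v$ is normal to $\Sigma$, and the second
fundamental form vanishes in both isotropic directions. The surface is
therefore umbilic, that is, a plane or a sphere. On a sphere centered at the
origin, $v$ is parallel to $x$, and \eqref{alg} reduces to $w\cdot(x+y)=0$ for
generic $x\in\Sigma$. This forces $w=0$, which is impossible. So $\Sigma$ is a
plane of positive measure for both $\nu$ and $\nu'$, a contradiction.
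\end{proof}

We now complete the proof. Extend $v_j$ to all $0\le j<n$ by choosing any unit
vector of $Z$ where it is undefined, and do the same for $v_i'$. Apply
Lemma~\ref{lem:needles} to
$\pi=\frac1n\sum_{\sigma,j}w_\sigma\,\sigma\times\delta_{v_j}$ and its analogue
$\pi'$. The lemma is uniform in $\pi,\pi'$, so $\eta$ may be fixed in Step 1 to
satisfy also $(\pi\times\pi')\{|q|\le\eta\}\le c\eps/100$. In Step 3 we add to
the definition of a good pair the requirement that
$|q(x_0,v_j;y_0,v_i')|\le\eta$ for at most $cn^2/2$ pairs $(j,i)$. By Markov's
inequality this discards additional weight at most $\eps/50$. For all other
pairs $(j,i)\in B_1\times B_1'$, the inequality \eqref{nondeg} holds with
$v=v_j$.

It remains to see that, for a small absolute $c$, at least $cn^2$ pairs in
$B_1\times B_1'$ have $i+j\in A$ or $i+j+1\in A$. If not, take a sequence of
counterexamples, apply the removal lemma and pass to intervals as in
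Lemma~\ref{lem:scales}. Then $A^c\supset(B_1+B_1')\cap[0,n)$. By
\eqref{density}, both $B_1$ and $B_1'$ meet $[0,s]$ in length at least
$s/3-o(n)$, and in particular $\min B_1=o(n)$. By facts (a) and (b) there, a
translate of $B_1+B_1'$ by $o(n)$ contains $B_1$ and a proportion
$\frac13-o(1)$ of each of its gaps. So $|A^c|\ge\frac59n-o(n)$, which
contradicts $|A|\ge n/2-o(n)$.

Thus in every case at least $cn^2/2$ pairs $(j,i)\in B_1\times B_1'$ are
nondegenerate and satisfy $i+j\in A$ or $i+j+1\in A$. Step 5 applies verbatim
with $J_i$ formed from these pairs. This proves the claim of Step 4, and with
it the proposition for measures that vanish on algebraic curves.
\end{proof}

\section{Estimates on the perturbed resolvent}\label{sec:pert}

\begin{defi}
For real $\lambda$, we say that $H$ has an eigenvalue or resonance at
$\lambda^2$ if $u+G_\lambda(uV)=0$ has a nonzero bounded Borel solution.
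\end{defi}

By \eqref{reg}, the null spaces of $I+T(\lambda)$ in $\M$ and in
$L^\infty(\mu)$ coincide. The formulas $m=-uV$ and $u=G_\lambda m$ identify
them with the space of solutions in the definition. So by the Fredholm
alternative, $U(\lambda)$ exists exactly when there is no eigenvalue or
resonance at $\lambda^2$. Since $m$ is finite, $(1+|x|)^{-s}u\in L^2$ for every
$s>\frac12$. The zero-energy hypothesis of \cite{G1,BG1,G3} therefore
implies ours.

For $\lambda>0$ define $\F_\lambda:L^2(\mu)\to L^2(S^2)$ by
$\F_\lambda\varphi(\omega)=\frac{\sqrt\lambda}{4\pi}
\widehat{\varphi\mu}(\lambda\omega)$. The kernel of $\F_\lambda^*\F_\lambda$ is
$\im G_\lambda(x-y)$. Hence $\|\F_\lambda\|^2\le\|V\|_\kato/4\pi$, and since
$V$ is real we have Agmon's identity \cite{Ag}
\begin{equation}\label{agmon}
\im\big\la\varsigma(I+T(\lambda))\varphi,\varphi\big\ra_{L^2(\mu)}
=\|\F_\lambda\varphi\|_2^2 .
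\end{equation}
Negative $\lambda$ are covered throughout by complex conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
It suffices to show that $I+T(\lambda)$ is injective for $\lambda>0$. Let $m$
lie in its null space. Then $u=G_\lambda m$ is bounded and $m=-uV$. By
\eqref{agmon}, $\hat m$ vanishes on the sphere of radius $\lambda$.

Choose $r$ with $C_*\|\one_{|y|>r}V\|_\kato\le\frac14$, and put
$M_n=\sup|x|^n|u(x)|$. Suppose that $M_n<\infty$. If $n\ge1$, then
$\int|y|^{n-1}\,d|m|\le M_n\|V\|_\kato$. So \eqref{carleman} applies with this
$n$. The weight $w(x)=\min(|x|,L)$ satisfies
\[
\frac{w(x)}{|x-y|}\le w(y)\Big(\frac1{|x-y|}+\frac1{|y|}\Big).
\]
Therefore the finite number $M=\sup w(x)|x|^n|u(x)|$ obeys
\[
M\le\tfrac12M+2C_*\|V\|_\kato\,r^{n+1}M_0 .
\]
Letting $L\to\infty$ gives $M_{n+1}\le4C_*\|V\|_\kato\,r^{n+1}M_0$. By
induction this holds for all $n$, so $u=0$ for $|x|>r$. Thus $\Sigma=\supp m$
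is compact, and \eqref{carleman} applies for every $n$ and every choice of
origin.

Suppose that $m\ne0$, and let $q$ be a point of $\Sigma$ farthest from $0$.
Since $\mu$ has no atoms, $q\ne0$. Then $q$ is the only point of $\Sigma$
farthest from $-q$. For $r_1<2|q|$ close to $2|q|$, the set
$\Sigma_1=\{y\in\Sigma:|y+q|>r_1\}$ therefore has small diameter. By \eqref{K1}
we may assume that $C_*\|\one_{\Sigma_1}V\|_\kato\le\frac12$. Now
\eqref{carleman}, with origin $-q$, gives
\[
\sup_{x\in\Sigma_1}|x+q|^n|u(x)|\le2C_*\|V\|_\kato\,r_1^nM_0
\qquad\text{for all }n .
\]
So $u=0$ on $\Sigma_1$, and $m$ vanishes near $q$. This contradicts
$q\in\Sigma$.
\end{proof}

\begin{prop}\label{prop:uniform}
If $H$ has no eigenvalue or resonance at zero, then
$\sup_{\lambda\in\R}\|U(\lambda)\|<\infty$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:embedded}, $U$ exists and is continuous on $\R$. So only
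large $\lambda$ need attention. Choose $e$ so that every plane orthogonal to
$e$ is $\mu$-null. By \eqref{faddeev}, on $L^2(\mu)$ we have
\[
T(\lambda)=T_1+T_2+2i\varsigma\F_\lambda^*\one_{\omega\cdot e>0}\F_\lambda ,
\]
where $T_1$ comes from the cosine term and $T_2$ from $\Gamma_\lambda$.

By \eqref{K1}, \eqref{K2} and the choice of $e$, finitely many planes
orthogonal to $e$ cut $\R^3$ into pieces on each of which $V$ has Kato norm at
most $\pi$. With respect to these pieces $T_1$ is block triangular. Its blocks
are uniformly bounded, and the diagonal ones have norm at most $\frac12$. Hence
$(I+T_1)^{-1}$ is bounded uniformly in $\lambda$.

Next, $|\Gamma_\lambda(z)|\les|z|^{-1}$, and $\Gamma_\lambda(z)\to0$ as
$\lambda\to\infty$ whenever $a\ne0$ and $\rho\ne0$. This covers
$\mu\times\mu$-almost every pair $(x,y)$. So
$\chi_\delta(x,y)\Gamma_\lambda(x-y)$ tends to zero in Hilbert--Schmidt norm,
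while the rest of $T_2$ has norm $O([k_V-k_\delta])$. Thus $T_2\to0$ in norm.
For large $\lambda$, \eqref{agmon} now gives
\[
\|\varphi\|_2\les\|(I+T)\varphi\|_2+\|\F_\lambda\varphi\|_2
\le\|(I+T)\varphi\|_2+\|(I+T)\varphi\|_2^{1/2}\|\varphi\|_2^{1/2},
\]
and therefore $\|\varphi\|_2\les\|(I+T)\varphi\|_2$.

To pass to $\M$, let $m'=(I+T)m$ and $\varphi=m-S_\delta m'$. By \eqref{reg},
$\varphi\in L^1(\mu)\cap L^\infty(\mu)$, and
$(I+T)\varphi=-T_\delta S_\delta m'$. So $\|\varphi\|_2\les\|m'\|$. Applying
\eqref{reg} to $\varphi$ gives $\|\varphi\|_1\les\|m'\|$, and hence
$\|m\|\les\|m'\|$.
\end{proof}

\section{Calculations}

We now prove \eqref{goal}. Fix $t>0$ and put $R=\max(1,1/t)$. All constants in
this section are independent of $t$.

Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\psi(\cdot-j)=1$, and let
$\Pi_j$ be the Fourier multiplier in $\lambda$ with symbol $\psi(\cdot-j)$. For
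a bounded continuous function $\Phi(\lambda)$ with values in a Banach space put
\[
|\Phi|_p=\sup_{|I|=R}\|\Phi\|_{L^p(I)},\qquad
\|\Phi\|_{(p)}=\sum_j|\Pi_j\Phi|_p .
\]
For $p=\infty$ this is the norm of Sj\"ostrand's algebra \cite{Sj}. If
$\|\Phi\|_{(p)}$ is finite, then $\sum\Pi_j\Phi$ converges uniformly to $\Phi$.
The norm $|\cdot|_p$ is translation invariant, so $\|\Phi\|_{(p)}\les D|\Phi|_p$
when $\hat\Phi$ is supported in an interval of length $D\ge1$. Applied to
$\Pi_j\Phi\cdot\Pi_l\Psi$, this and H\"older's inequality give
$\|\Phi\Psi\|_{(r)}\les\|\Phi\|_{(p)}\|\Psi\|_{(q)}$ for
$\frac1r=\frac1p+\frac1q\le1$. Also
$\|\Phi\|_{(\infty)}\les|\Phi|_\infty+|\Phi''|_\infty$.

\begin{lemma}\label{lem:fresnel}
For scalar $\Phi$ and $L\ge1$,
\[
\Big|\int e^{it\lambda^2}\chi(\lambda/L)\Phi(\lambda)\,d\lambda\Big|
\les\min(1,t^{-1/2})\,\|\Phi\|_{(1)} .
\]
\end{lemma}
\begin{proof}
There is a Schwartz function $\phi$ such that convolution with
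$e^{ijs}\phi(s)$ fixes $\Pi_j\Phi$. The contribution of $\Pi_j\Phi$ is
therefore at most
\[
\int|\Pi_j\Phi(\lambda)|\,\Big|\int e^{its^2+i(2t\lambda+j)s}
\chi\Big(\frac{\lambda+s}L\Big)\phi(s)\,ds\Big|\,d\lambda .
\]
The amplitude of the inner integral stays in a bounded set of Schwartz
functions. Use integration by parts for $t\le1$ and stationary phase for
$t\ge1$. In both cases that integral is
$O\big(\min(1,t^{-1/2})(1+|\lambda+j/2t|/R)^{-2}\big)$. Now sum over intervals
of length $R$ and over $j$.
\end{proof}

Let $Q,Q'$ range over the integer translates of $Q_0=[-\frac12,\frac12)^3$. For
a family $\Phi(\lambda)$ of operators on $\M$ define
\[
N_p(\Phi)=\sup_{Q'}\sum_Q\|\one_Q\Phi\one_{Q'}\|_{(p)} .
\]
The norm $N_\infty$ is complete and dominates $\sup_\lambda\|\Phi(\lambda)\|$.
On measures carried by a given pair of cubes, the form $b_\lambda$ has norm at
most one, and its Fourier transform in $\lambda$ is supported in an interval of
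length $4$. Hence, with absolute constants,
\begin{gather}
N_r(\Phi\Psi)\les N_p(\Phi)N_q(\Psi),\qquad
\tfrac1r=\tfrac1p+\tfrac1q\le1,\label{holder}\\
\|b_\lambda(\Phi f,\Psi g)\|_{(1)}\les
N_1(\Phi)N_\infty(\Psi)\|f\|_1\|g\|_1 .\label{pairing}
\end{gather}
For the same reason
\[
N_\infty(T_k)\les\sup_{Q'}\sum_Q\sup_{y\in Q'}\int_Q|k(x,y)|\,d\mu(x).
\]
Each of the $27$ cubes touching $Q'$ contributes at most $[k]$. On the others,
$|x-y|$ is comparable to the distance from $x$ to the center of $Q'$. With
$T_0=\one_{Q_0}T\one_{Q_0}$ we obtain
\begin{equation}\label{tails}
N_\infty(T)\les\|V\|_\kato,\qquad
N_\infty(T-T_0)\les\tau(\tfrac13),\qquad
\lim_{\delta\to0}N_\infty(T-T_\delta)=0 .
\end{equation}

The dilation $V\mapsto r^2V(r\,\cdot)$ preserves the Kato norm, the number
$\sup_\lambda\|U(\lambda)\|$, and the constant in \eqref{disp}. It replaces
$\tau(\frac13)$ by $\tau(\frac r3)$. We use this freedom in place of the Wiener
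theorem of \cite{BG1}.

\begin{lemma}\label{lem:wiener}
Under the hypotheses of Theorem~\ref{thm:main}, $N_\infty(U)<\infty$ after a
suitable dilation of $V$.
\end{lemma}
\begin{proof}
Let $M=\sup_\lambda\|U(\lambda)\|$, which is finite by
Proposition~\ref{prop:uniform}. For large $r$ the inverse $U_0=(I+T_0)^{-1}$
exists and has norm at most $2M$. The first two derivatives of $T_0$ in
$\lambda$ are $O(\|V\|_\kato)$, and $U_0-I=\one_{Q_0}(U_0-I)\one_{Q_0}$. So
$N_\infty(U_0)$ is bounded in terms of $M$ and $\|V\|_\kato$, independently of
$r$. By \eqref{tails}, the series $U=\sum_l(-U_0(T-T_0))^lU_0$ converges in
$N_\infty$ once $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dilate $V$ as in Lemma~\ref{lem:wiener}. Given $\delta$ and $\eps$, restrict
$\mu$ to a ball so large that $k_\delta(x,y)=0$ unless $x$ and $y$ lie in it.
The restricted measure satisfies $\mu(B(x,r))\le r\|V\|_\kato$ and vanishes on
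algebraic curves. Proposition~\ref{prop:average} provides a function $h$, which
depends on $t$, and an integer $p$, which does not. Split
\[
T^2=\Theta+E,\qquad\Theta=T_{hk_\delta}T_\delta,\qquad
E=(T-T_\delta)T+T_\delta(T-T_\delta)+T_{(1-h)k_\delta}T_\delta .
\]
The operator $T_\delta$ maps $\M$ boundedly to $L^\infty(\mu)$. So the last
term of $E$ has size at most $C_\delta\eps$. Likewise
$\|\Theta(\lambda)\|\le C_\delta\,a(\lambda)$, where $a$ is given by
\eqref{bias} with $k=hk_\delta/\|k_\delta\|_\infty$. Both of these operators
involve $O_\delta(1)$ cubes, and their Fourier transforms in $\lambda$ are
supported in an interval of length $O_\delta(1)$. Therefore
\[
N_\infty(T_{(1-h)k_\delta}T_\delta)\le C_\delta\eps,\qquad
N_p(\Theta)\le C_{\delta,\eps}R^{1/(2p)} .
\]

Fix first $\delta$ and then $\eps$, independently of $t$, so that both the size
of $E$ and $N_\infty(E)$ are small. Then $S=(I-E)^{-1}$ is a Born series of
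size at most $2$, and $N_\infty(S)\les1$. The identity $U=I-T+T^2U$ becomes
$U=S(I-T)+S\Theta U$. Iterating it $p$ times gives
\[
U=B+U_1,\qquad B=\sum_{l<p}(S\Theta)^lS(I-T),\qquad U_1=(S\Theta)^pU .
\]
Here $B$ is a Born series of bounded size, and $N_\infty(B)\les1$. By
\eqref{holder} and Lemma~\ref{lem:wiener},
\[
N_1(U_1)\les N_p(\Theta)^p\les R^{1/2}.
\]
Finally write
\[
b_\lambda(Uf,Ug)=b_\lambda(Bf,Bg)+b_\lambda(U_1f,Ug)+b_\lambda(Bf,U_1g).
\]
Lemma~\ref{lem:born} handles the first term. By \eqref{pairing} and
Lemma~\ref{lem:fresnel}, the other two contribute at most a constant times
$\min(1,t^{-1/2})R^{1/2}\|f\|_1\|g\|_1=t^{-1/2}\|f\|_1\|g\|_1$. This
proves \eqref{goal}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

The building block for Theorem~\ref{thm:counter} is a long thin tube carrying a
weak oscillating potential. The oscillation makes it almost invisible at zero
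energy, but near energy one it guides a wave. The construction combines the
resonant frequency of the Wigner--von Neumann potential with the weakly coupled
bound states of two dimensions \cite{Si}. Potentials concentrated near a line
were used in \cite{IJ} to produce embedded eigenvalues.

\begin{lemma}\label{lem:wire}
For small $\eps>0$ there is a real $W_\eps\in C_c^\infty(\R^3)$ with
$|W_\eps|\le\eps$ such that, with absolute constants,
\begin{equation}\label{wire}
\|W_\eps\|_\kato\les1,\qquad\|(W_\eps G_0)^2\|\les\eps,\qquad
\Big|\int W_\eps|u|^2\Big|\les\sqrt\eps\,\|\nabla u\|_2^2\quad(u\in H^1).
\end{equation}
Moreover, for some $t>0$ and some $u\in L^1\cap L^2$,
\begin{equation}\label{violate}
t^{3/2}\big|\la e^{it(-\Delta+W_\eps)}u,u\ra\big|>e^{1/\eps}\|u\|_1^2 .
\end{equation}
\end{lemma}
\begin{proof}
Write $x=(x_1,x')$. Let $0\le\zeta\le1$ be smooth, equal to one on $[-1,1]$ and
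supported in $[-2,2]$. Put $L=e^{100/\eps}$ and
\[
W^{\rm per}=\eps\cos(2x_1)\zeta(|x'|),\qquad W=W_\eps=\zeta(x_1/2L)W^{\rm per}.
\]
On the tube $\Omega=\{|x_1|\le4L,\ |x'|\le2\}$ we have, uniformly in $x$,
\[
\int_\Omega\frac{dy}{|x-y|}\les\frac1\eps,\qquad
\int_\Omega\frac{dy}{|x-y|^2}\les1 .
\]
This bounds the Kato norm. If $|f|\le1$, it also shows that $v=G_0Wf$ satisfies
$|v|\les1$ and $|\nabla v|\les\eps$. Integrating the factor $\cos2y_1$ by parts
gives
\[
|G_0Wv(x)|\les\eps\int_\Omega
\Big(\frac1{|x-y|^2}+\frac{\eps+L^{-1}}{|x-y|}\Big)dy\les\eps .
\]
The second bound in \eqref{wire} follows by duality. By Schur's test
$\int_\Omega|u|^2\les\eps^{-1}\|\nabla u\|_2^2$. The same integration by parts
bounds $|\int W|u|^2|$ by a multiple of
$\eps\int_\Omega(|u||\nabla u|+L^{-1}|u|^2)$, which gives the third bound.

Consider $-\Delta+W^{\rm per}$ on $[0,\pi]\times\R^2$ with antiperiodic
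boundary conditions. Its essential spectrum is $[1,\infty)$. Take the trial
function $\sin(x_1)\phi(x')$, where $\phi=1$ for $|x'|\le1$ and
$\phi=(1-\frac\eps8\log|x'|)_+$ otherwise. Its Rayleigh quotient is at most
\[
1+\frac{\pi\eps/4-\pi\eps/2}{\|\phi\|_2^2}\le1-\frac\eps4e^{-16/\eps}.
\]
So there is a normalized eigenfunction $\psi$ with eigenvalue $1-\kappa^2$,
where $e^{-17/\eps}\le\kappa^2\le\eps$. It satisfies $\|\nabla\psi\|_2\les1$.
Its Fourier coefficients in $x_1$, indexed by odd $l$, obey
\[
\psi_l=-(-\Delta_{x'}+l^2-1+\kappa^2)^{-1}(W^{\rm per}\psi)_l .
\]
Hence $\|\psi_l\|_{L^1(\R^2)}\les(l^2-1+\kappa^2)^{-1}$, and $\psi$ has $L^1$
norm $O(\kappa^{-2})$ on $[0,\pi]\times\R^2$.

Extend $\psi$ antiperiodically and put $u=L^{-1/2}\zeta(x_1/L)\psi$. Then
\[
\|u\|_2\sim1,\qquad\|(-\Delta+W-1+\kappa^2)u\|_2\les L^{-1},\qquad
\|u\|_1\les L^{1/2}\kappa^{-2}.
\]
If $t$ is a small absolute multiple of $L$, Duhamel's formula gives
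$|\la e^{it(-\Delta+W)}u,u\ra|\gtrsim1$. Since
$t^{3/2}\|u\|_1^{-2}\gtrsim L^{1/2}\kappa^4\ge e^{16/\eps}$, this
proves \eqref{violate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We take
\[
V=\sum_{j\ge1}V_j,\qquad V_j(x)=r_j^{-2}W_{\eps_j}\big((x-x_j)/r_j\big).
\]
For the smooth example let $r_j=1$ and $|x_{j+1}|\ge4|x_j|$. For the compactly
supported example let $|x_j|=4^{-j}$. In both cases the balls
$D_j=B(x_j,|x_j|/5)$ are disjoint. At stage $j$ we choose first $\eps_j$ and
then $q_j=r_j/|x_j|$, each as small as required below.

For small $q_j$, the support of $V_j$ lies in $B(x_j,|x_j|/10)$, and
\[
d_j:=\sup_{y\notin D_j}\int\frac{|V_j(x)|}{|x-y|}\,dx
\le10\,q_j\|W_{\eps_j}\|_1 .
\]
Thus $T_j=V_jG_\lambda$ has norm at most $d_j$ on measures carried by the
complement of $D_j$. We require $\sum(\sqrt{\eps_j}+d_j)$ to be less than a
small absolute constant. Then \eqref{wire} gives $\|V\|_\kato\les1$ and
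$|\int V|u|^2|\le\frac12\|\nabla u\|_2^2$, so $H\ge0$. At $\lambda=0$ it also
gives
\[
\|T^2\|\le\sum_j\big(\|T_j^2\|+\|T_j(T-T_j)\|\big)\le\tfrac12 .
\]
Hence the Neumann series at zero energy converges.

The same bounds hold for the partial sums $V_1+\dots+V_j$. We mark the objects
belonging to them by a superscript $(j)$. Comparing quadratic forms shows that
\begin{equation}\label{normres}
\|(H+1)^{-1}-(H^{(j)}+1)^{-1}\|_{2\to2}\les\sum_{i>j}\sqrt{\eps_i}.
\end{equation}

Next we arrange absolute continuity. By Proposition~\ref{prop:uniform},
$(I+T_j)^{-1}$ and $U^{(j-1)}$ are bounded on $\R$, by constants $M_j$ and
$M^{(j-1)}$ that do not depend on $q_j$. We have
\[
I+T^{(j)}=(I+T_j)(I+T^{(j-1)})-T_jT^{(j-1)},\qquad\|T_jT^{(j-1)}\|\les d_j .
\]
For small $q_j$ it follows that $\|U^{(j)}\|\le2M_jM^{(j-1)}$ and
$d_j\|U^{(j)}\|\le2^{-j}$ on $\R$. Let $f\in C_c^\infty(\R^3\setminus\{0\})$.
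For large $j$ the measure $U^{(j-1)}f$ is carried by the complement of $D_j$.
Hence
\[
\|U^{(j)}f\|=\|(I-U^{(j)}T_j)U^{(j-1)}f\|\le(1+2^{-j})\|U^{(j-1)}f\| .
\]
By Stone's formula, the spectral measures of $f$ for the operators $H^{(j)}$
have uniformly bounded densities. By \eqref{normres} they converge weakly to
the spectral measure of $f$ for $H$, which therefore has a bounded density too.
Such $f$ are dense in $L^2$, so $P_{ac}(H)=I$.

Finally, undo the $j$th translation and dilation. This turns $H^{(j)}$ into
$-\Delta+W_{\eps_j}$ plus a potential supported in $|x|\ge1/(5q_j)$. As
$q_j\to0$ these operators converge to $-\Delta+W_{\eps_j}$ on the core
$C_c^\infty$, so their unitary groups converge strongly. The inequality
\eqref{violate} is strict and invariant under scaling. So for small $q_j$ there
are $t_j$ and $u_j$ with
\[
t_j^{3/2}\big|\la e^{it_jH^{(j)}}u_j,u_j\ra\big|>e^{1/\eps_j}\|u_j\|_1^2 .
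\]
By \eqref{normres}, this remains true with $H$ in place of $H^{(j)}$ if the
later $\eps_i$ are small enough. Only finitely many conditions are imposed at
each stage. Since $\eps_j\to0$, the estimate \eqref{disp} fails.
\end{proof}

\end{document}
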